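# Non relativistic SUSY of the planar Lévy-Leblond equation in arbitrary electromagnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all smooth, time dependent electromagnetic fields in which the planar Lévy-Leblond equation is supersymmetric, and all finite energy solutions of the Lévy-Leblond–Chern-Simons system that generate such a field. The supersymmetry is always $N=2$ and closes off shell. Unless the magnetic field is uniform, it is present exactly when the Lorentz equation has a family of solutions that moves the plane by similarities.

## 1 Introduction

In two space dimensions the Schrödinger algebra has an exceptional $N=2$ extension [1]. Palla [2] realized it by symmetries of the free planar Lévy-Leblond equation (LLE) [3], after an $N=1$ extension had been found in three space dimensions [4]. His algebra closes only on solutions. He also showed that an $N=1$ part persists in an external field that is static and purely magnetic, and for the static vortices [5] of the LLE coupled to Chern-Simons (CS) theory.

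More is known for the closely related Pauli equation. It has $N=2$ SUSY in any static magnetic field [6]. Supercharges have also been constructed for a uniform time dependent magnetic field [7], with a time dependent isotropic oscillator added [8], and for the singular magnetic vortex [9]. These are constructions in particular fields. Here we make no assumption on the field beyond smoothness, and find necessary and sufficient conditions. The results are the following.

1. The $N=2$ algebra of the free LLE can be represented so that it closes without the equation of motion.
2. The gauged LLE has a supercharge, of any differential order, if and only if either the magnetic field is uniform, or there are complex functions $a(t)\neq0$ and $b(t)$ such that $x^1+ix^2=a(t)w+b(t)$ solves the Lorentz equation for every $w\in\mathbb C$. The SUSY is then exactly $N=2$. The number of independent first order fermionic symmetries is always 0, 2 or 12.
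3. A finite energy solution of the coupled LL and CS equations has a supersymmetric gauge field if and only if it has definite chirality and is self-dual in a suitable moving frame. Besides the static vortices and their Schrödinger transforms, this gives rotating and spreading vortices, which exist for both chiralities at either sign of the CS coupling.

The moving frames we use go back to Niederer and Takagi [10]. Time dependent intertwining operators were studied in one dimension in [11], and first order symmetries of Dirac operators are described by conformal Killing-Yano tensors [12]. To our knowledge the classifications in 2 and 3 are new.

In sect. 2 we bring the LLE to a normal form and treat the free case. Sect. 3 contains the classification of external fields and sect. 4 that of the CS solutions. Sect. 5 gives our conclusions, and three appendices complete the proofs.

## 2 Non relativistic SUSY and the normal form of the planar Lévy-Leblond equation

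### 2.1 The LLE and its symmetries

Let $A_t,A_j$ be smooth real potentials on $I\times\mathbb R^2$, where $I$ is an open time interval. Put $D_\alpha=\partial_\alpha-ieA_\alpha$ and $\Pi=\sigma^jD_j$, with $m>0$ and $e\neq0$. The light-like reduction of the massless Dirac equation [5] is

$$
\mathbb D\psi\equiv\begin{pmatrix}-i\Pi&-2im\\ D_t&i\Pi\end{pmatrix}\begin{pmatrix}\Phi\\ \chi\end{pmatrix}=0,\qquad \Phi=\begin{pmatrix}\phi_+\\ \phi_-\end{pmatrix},\quad \chi=\begin{pmatrix}\chi_-\\ \chi_+\end{pmatrix}. \tag{1}
$$

The chirality matrix is $\Gamma=\mathrm{diag}(-i\sigma^3,i\sigma^3)$. We write $z=x^1+ix^2$, $\partial_\pm=\partial_1\pm i\partial_2$, $D_\pm=D_1\pm iD_2$ and $\mathcal E=E^1+iE^2$, where $E^j=F_{jt}$. Then

$$
[D_-,D_+]=2eB,\qquad [D_t,D_+]=ie\mathcal E,\qquad \partial_tB=-\mathrm{Im}\,\partial_-\mathcal E , \tag{2}
$$

the last relation being Faraday's law.

A matrix differential operator $\mathcal F$ with smooth coefficients is a **symmetry** if $\mathbb D\mathcal F=\mathcal R\mathbb D$ for some differential operator $\mathcal R$. Left multiples of $\mathbb D$ are trivial symmetries, and we count symmetries modulo these. A symmetry is **bosonic** if it commutes with $\Gamma$ and **fermionic** if it anticommutes with $\Gamma$.

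Direct multiplication gives, for any field,

$$
U\mathbb DU^{-1}=\begin{pmatrix}0&-2im\\ L/2im&0\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\ \Pi/2m&1\end{pmatrix}, \tag{3}
$$

where $[U,\Gamma]=0$ and $L$ is the Pauli operator

$$
L=2imD_t+\Pi^2=\mathrm{diag}(L_+,L_-),\qquad L_\pm=2imD_t+D_\mp D_\pm .
$$

Left multiples of (3) are the matrices with an arbitrary second column and with a left multiple of $L$ as first column. Modulo these, $U\mathcal FU^{-1}$ has a unique representative whose second column vanishes and whose first column $(X,X')^T$ contains no $\partial_t$. The symmetry condition becomes $X'=0$ and

$$
[L,X]=0. \tag{4}
$$

Thus symmetries correspond one to one to the $2\times2$ spatial differential operators $X$, with time dependent coefficients, that solve (4). The operator $X$ is the action of the symmetry on $\Phi$.

Fermionic symmetries have off-diagonal $X$. The lower entry $q$ satisfies

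$$
L_-q=qL_+ . \tag{5}
$$

Since $L_\pm^\dagger=L_\pm$, the upper entry is the formal adjoint of a solution of (5).

### 2.2 First order symmetries and supercharges

On solutions $\chi_+=-D_+\phi_+/2m$. Hence first order expressions in $(\phi_+,\chi_+)$ reduce exactly to the operators

$$
\mathcal M=\Big\{\sum_{k\le1,\ j\le2}f_{kj}(t,x)\,D_-^kD_+^j\Big\}
$$

acting on $\phi_+$. A fermionic symmetry produces $\phi_-=q\phi_+$ and $\chi_-=-D_-q\phi_+/2m$. Both $q$ and $D_-q$ lie in $\mathcal M$ if and only if

$$
q=a_2D_+^2+a_1D_++a_0 . \tag{6}
$$

So the fermionic symmetries that have a first order representative are given by the solutions of (5) of the form (6) and by their adjoints. In the same way, a bosonic symmetry is of first order if and only if its diagonal entries are combinations of $1$, $D_+$, $D_-$ and $D_-D_+$.

We call a nontrivial fermionic symmetry **of any order** a **supercharge** if $X=X^\dagger$ and its square is a first order symmetry. This includes every Hermitian odd generator of a superalgebra whose even part consists of space-time and internal symmetries.

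For a supercharge $X^2=\mathrm{diag}(q^\dagger q,qq^\dagger)$, so $q^\dagger q$ has order at most two and its second order part is a multiple of the Laplacian. Comparing leading symbols gives

$$
q=aD_++\tilde aD_-+c,\qquad a\tilde a=0 . \tag{7}
$$

Conversely, every nonzero solution of (5) of this form defines a supercharge.

Each supercharge $X$ has the partner $i\sigma^3X$, which anticommutes with it and has the same square. There cannot be three supercharges with $\{X_i,X_j\}=2\delta_{ij}\mathcal H$, because their leading symbols would be three orthogonal vectors in the two dimensional real span of $\sigma^1,\sigma^2$. **Whenever there is a supercharge, the SUSY is therefore exactly $N=2$.**

### 2.3 Off shell closure

For a solution $X$ of (4) define

$$
\widehat X=U^{-1}\,\mathrm{diag}(X,\sigma^3X\sigma^3)\,U . \tag{8}
$$

This map preserves sums and products. By (3), $\widehat X$ commutes with $\mathbb D$ when $X$ is diagonal and anticommutes with $\mathbb D$ when $X$ is off-diagonal. Both statements are operator identities.

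In the free case $p_j=-i\partial_j$ and $g_j=mx^j-tp_j$ commute with $L$, and $[g_j,p_k]=im\delta_{jk}$. Put

$$
Q_1=\frac{\sigma^jp_j}{\sqrt{2m}},\quad S_1=-\frac{\sigma^jg_j}{\sqrt{2m}},\quad Q_2=i\sigma^3Q_1,\quad S_2=i\sigma^3S_1,\quad Z^j=-\sqrt{\frac m2}\,\sigma^j . \tag{9}
$$

These are the actions on $\Phi$ of the generators $\Lambda,\hat S,\tilde Q,\tilde S,Z^j$ of [2]. With $M=\epsilon_{jk}g_jp_k/m$ one finds

$$
\{Q_a,Q_b\}=\delta_{ab}\frac{p^2}{m},\qquad \{S_a,S_b\}=\delta_{ab}\frac{g^2}{m},\qquad \{Q_a,S_b\}=-\delta_{ab}\frac{\{p_j,g_j\}}{2m}+\epsilon_{ab}(M+\sigma^3),
$$

$$
\{Z^j,Z^k\}=m\delta^{jk},\qquad \{Q_1,Z^j\}=-p_j,\qquad \{S_1,Z^j\}=g_j .
$$

The brackets of $Q_2,S_2$ with $Z^j$ follow by a $\sigma^3$ rotation. The bosonic generators $1,\sigma^3,p_j,g_j,p^2,g^2,\{p_j,g_j\},M$ preserve the span of (9). This is the $N=2$ Schrödinger superalgebra, and (8) carries its relations over unchanged.

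**Result 1.** *The lifts (8) realize the $N=2$ Schrödinger superalgebra on arbitrary spinors, with no weakly vanishing terms. The even generators commute with the free LL operator and the odd ones anticommute with it.*

The lifts differ from the generators of [2] only by trivial symmetries. The price is that some entries are of second order. For example, $\Lambda$ is replaced by

$$
\widehat Q_1=\frac1{\sqrt{2m}}\begin{pmatrix}-i\sigma^j\partial_j&0\\ i\Delta/m&i\sigma^j\partial_j\end{pmatrix}.
$$

## 3 SUSY in the gauged Lévy-Leblond equation

### 3.1 The determining equations

Let $R_n=L_-D_+^n-D_+^nL_+$. From (2),

$$
R_0=-2eB,\qquad R_1=-2me\mathcal E,\qquad R_2=2eBD_+^2+(2e\,\partial_+B-4me\mathcal E)D_+-2me\,\partial_+\mathcal E .
$$

With $L_0=2im\partial_t+\Delta$, any function $f$ satisfies

$$
L_-fD_+^n-fD_+^nL_+=fR_n+(L_0f)D_+^n+(\partial_+f)D_-D_+^n+(\partial_-f)D_+^{n+1}.
$$

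Insert (6) into (5). The terms containing $D_-$ say that all $a_n$ are holomorphic in $z$. The $D_+^3$ term says that $a_2=a_2(t)$. The remaining terms give

$$
\tfrac12\partial_-a_1+im\dot a_2+eBa_2=0, \tag{10}
$$

$$
\tfrac12\partial_-a_0+im\,\partial_ta_1+e(\partial_+B-2m\mathcal E)a_2=0, \tag{11}
$$

$$
im\,\partial_ta_0-eBa_0-me\mathcal Ea_1-me(\partial_+\mathcal E)a_2=0. \tag{12}
$$

We call the field **linear** if

$$
B=B(t),\qquad \mathcal E=\mathcal E_0(t)+\mathcal E_1(t)z . \tag{13}
$$

Consider the times at which $a_2\neq0$. By (10) $B$ is holomorphic, and being real it is uniform. By (11) $\mathcal E$ is holomorphic. By Faraday's law $\mathrm{Im}\,\partial_-\mathcal E$ is uniform, so the field is linear. In Appendix A we show that it is then linear on all of $I$. We also show there that a supercharge with $\tilde a\not\equiv0$ in (7) exists only in a linear field.

In a linear field, (10) and (11) make $a_1$ and $a_0$ polynomials in $z$ of degree at most one and two. Then (10)–(12) are six linear first order ordinary differential equations for the six coefficients, solved for their derivatives. The solution space is six dimensional.

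In every other field $a_2\equiv0$, and (10), (11) give

$$
q=a(t)D_+-im\big(\dot a z+\gamma(t)\big). \tag{14}
$$

Equation (12) becomes the single condition

$$
m(\ddot az+\dot\gamma)=e\big[a\mathcal E-i(\dot az+\gamma)B\big]. \tag{15}
$$

If $a\equiv0$, then (15) reads $m\dot\gamma=-ieB\gamma$. A nonzero solution exists if and only if $B$ is uniform, and then $q$ is a multiple of

$$
Z(t)=\exp\Big(-\frac{ie}{m}\int_{t_0}^tB\,dt'\Big). \tag{16}
$$

Where $a\neq0$, choose $b(t)$ with $a\dot b-\dot ab=\gamma$ and put

$$
z=aw+b,\qquad v=v_1+iv_2=\dot aw+\dot b=\frac{\dot az+\gamma}{a}.
$$

Then (15) takes the form

$$
m(\ddot aw+\ddot b)=e(\mathcal E-ivB). \tag{17}
$$

This is the Lorentz equation. **Every curve $z=a(t)w+b(t)$ must be a classical trajectory.**

### 3.2 The comoving frame

For any $a\neq0$ and $b$, introduce the coordinates $w$ and $\tau=\int dt/|a|^2$. Define

$$
\mathcal D_j=D_j-imv_j,\qquad \mathcal D_t=D_t+\tfrac{im}2|v|^2,
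$$

$$
D'_+=\bar a\mathcal D_+,\qquad D'_-=a\mathcal D_-,\qquad D'_\tau=|a|^2(\mathcal D_t+v_j\mathcal D_j).
$$

The primed operators are the covariant derivatives of a real gauge field in the coordinates $(\tau,w)$. Using $\partial_-v=2\dot a/a$ one finds

$$
L_+=2im\big(\mathcal D_t+v_j\mathcal D_j+\dot a/a\big)+\mathcal D_-\mathcal D_+ ,
$$

and the same for $L_-$ with $\bar a$ and $\mathcal D_+\mathcal D_-$. Therefore

$$
|a|^2L_+=a^{-1}L'_+a,\qquad |a|^2L_-=\bar a^{-1}L'_-\bar a . \tag{18}
$$

So $\phi'_+=a\phi_+$ and $\phi'_-=\bar a\phi_-$ solve the Pauli equation in the primed field. From $[D'_-,D'_+]$ its magnetic field is

$$
eB'=e|a|^2B+2m\,\mathrm{Im}(\bar a\dot a). \tag{19}
$$

The operator (14) is $q=a\mathcal D_+=\bar a^{-1}D'_+a$. By (18) and the formula for $R_1$, it solves (5) if and only if $\mathcal E'=0$. Faraday's law then gives $B'=\beta(w)$, independent of $\tau$. Returning to the original frame,

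$$
eB=\frac{e\beta(w)-2m\,\mathrm{Im}(\bar a\dot a)}{|a|^2},\qquad e\mathcal E=m(\ddot aw+\ddot b)+ievB,\qquad w=\frac{z-b}{a}. \tag{20}
$$

Conversely, for arbitrary smooth $a\neq0$, $b$ and real $\beta$, the field (20) is the transform of the static magnetic field $\beta$, so it occurs and satisfies (15). We call it **frozen in** when $\beta$ is not constant. Its supercharges are

$$
Q_1=\frac{-i}{\sqrt{2m}}\begin{pmatrix}0&\bar a\mathcal D_-\\ a\mathcal D_+&0\end{pmatrix},\qquad Q_2=i\sigma^3Q_1,\qquad \{Q_a,Q_b\}=2\delta_{ab}\mathcal H . \tag{21}
$$

On solutions $\mathcal H$ is the generator of the flow,

$$
\mathcal H=i|a|^2\Big(\mathcal D_t+v_j\mathcal D_j+\mathrm{diag}\big(\dot a/a,\ \dot{\bar a}/\bar a\big)\Big).
$$

By (8), the algebra (21) also closes off shell.

### 3.3 The supersymmetric fields

Suppose the field is not linear. In Appendix A we show that, for a solution of (15), $a$ then vanishes either identically or nowhere.

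Assume there were two independent solutions. Some nontrivial combination has $a(t_0)=0$, hence $a\equiv0$, so $B$ is uniform. The solutions with $a\equiv0$ are the multiples of (16), so there is another solution with $a\neq0$. Then (15) makes $\mathcal E$ affine in $z$, and the field is linear after all. **In a field that is not linear, $q$ is therefore unique up to a constant factor.**

In a linear field the whole algebra of sect. 2.3 is present. Conjugation by $\mathrm{diag}(1,Z)$ turns $L$ into $L_+\mathbf 1_2$. The initial data $a,\dot a,\gamma$ in (15) are free, so there are operators $\pi_i=Z^{-1}q_i$ commuting with $L_+$ such that

$$
\pi_1(t_0)=D_+-\tfrac e2Bz,\qquad \pi_2(t_0)=z .
$$

The commutators among the $\pi_i$ and $\pi_i^\dagger$ are functions of $t$ that commute with $L_+$, so they are constant. At $t_0$ they equal those of $\partial_+$ and $z$. Hence $p_1+ip_2=-i\pi_1$ and $g_1+ig_2=m\pi_2$ define Hermitian canonical pairs, and (9) applies.

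Counting the solutions $q$ together with their adjoints, we have proved the following.

**Result 2.** *The gauged planar LLE has a supercharge of any order, or a nontrivial first order fermionic symmetry, if and only if the field belongs to one of these three disjoint classes.*

| Field | First order fermionic symmetries | SUSY |
|---|---|---|
| Frozen in, eq. (20) with $\beta$ not constant | 2 | the $N=2$ algebra (21) |
| $B=B(t)$, with any $\mathcal E$ not of the form (13) | 2 | $N=2$ from (16), with $\mathcal H=1$ |
| Linear, eq. (13) | 12 | the full $N=2$ Schrödinger superalgebra |

*In the first two classes every supercharge is a real combination of the two indicated ones.*

### 3.4 Remarks, discussion

The fields considered in [2] are the case $a=1$, $b=0$ of (20), and those of [7, 8] are linear. For an example of a different kind take $a=1+i\omega t$, $b=0$, and let $e\beta-2m\omega$ be any nonzero function of compact support. Then $B$ and $\mathcal E$ have compact support and describe a rotating, spreading flux tube of arbitrary profile. Schrödinger transforms of static magnetic fields have $\mathrm{Im}(\bar a\dot a)=0$. Since $q$ is unique, this tube is not one of them when $\omega\ne0$.

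In [2] the word symmetry is also used for operators, such as $Z^j$ and $\hat S$ in an inhomogeneous field, that map solutions to solutions of a modified equation. Our results concern a fixed equation. The second supercharge $\tilde Q_e$ was set aside in [2] because it depends on the field and does not commute with translations. This is a feature of the representative only. The operator $\Lambda\Gamma$ acts on $\Phi$ as $\sigma^3\Pi/\sqrt{2m}$, exactly as $\tilde Q_e$ does. It is independent of the field, commutes with translations, anticommutes with $\Lambda$ and squares to $i\partial_t$.

The algebra (21) cannot in general be enlarged, even by symmetries that are not supercharges. Suppose $\beta$ satisfies no nontrivial linear differential equation with polynomial coefficients. We prove in Appendix B that **every symmetry, of any order, is then a polynomial in $Q_1$ and $\sigma^3$.**

Some restriction on the operators is nevertheless needed in Result 2. In units $2m=e=1$ take

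$$
A_1=0,\qquad A_2=\sin x^1,\qquad A_t=\tfrac34\sin^2x^1 .
$$

Here $B=\cos x^1$ and $\mathcal E=\frac34\sin2x^1$, so (15) has no nonzero solution. On a mode $e^{ikx^2}$, with $W=\frac12A_2-2k$,

$$
L_\pm=i\partial_t+3k^2+\partial_1^2-W^2\pm2W' .
$$

For $d=\partial_1+W$ one finds $L_-d^2-d^2L_+=-W'''=W'$, while $L_--L_+=-4W'$. Hence

$$
q=\big(\partial_1+\tfrac12\sin x^1+2i\partial_2\big)^2+\tfrac14
$$

solves (5). This is a fermionic symmetry which is neither of first order nor a supercharge. It is obtained from the one dimensional nonlinear SUSY of [13].

Smoothness also matters. For $\mathcal E=0$, $a=t$ and $\gamma=0$, condition (15) reads $zB=0$. A point flux solves this, which accounts for the conformal supercharges of the magnetic vortex [9].

## 4 SUSY in the coupled Lévy-Leblond and Chern-Simons equations

### 4.1 The coupled system

The CS equations with the spinor current [5] are

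$$
B=-\frac e\kappa\rho,\qquad \mathcal E=-i\frac e\kappa\mathcal J, \tag{22}
$$

where, after eliminating $\chi$,

$$
\rho=|\Phi|^2,\qquad \mathcal J=J^1+iJ^2=\frac1{im}\Big(\bar\phi_+D_+\phi_+-\overline{D_-\phi_-}\,\phi_-\Big).
$$

We consider smooth solutions with $\Phi\not\equiv0$ and **finite energy**, meaning that $\Phi$ and $D_j\Phi$ are square integrable at each time. Such a solution is called **supersymmetric** if its gauge field belongs to one of the classes of Result 2. We assume nothing about its chirality or time dependence.

### 4.2 The supersymmetric solutions

Since $B$ is integrable and not identically zero, it is not uniform, so the field must be frozen in. Inserting (22) into (15) gives

$$
m(\ddot az+\dot\gamma)=-i\frac{e^2}\kappa\,a\,(\mathcal J-\rho v).
$$

Divided by $1+|z|$, the right side is integrable. The left side is not, unless it vanishes. As $\dot\gamma=a\ddot b-\ddot ab$, we obtain

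$$
\ddot a=\ddot b=0,\qquad \mathcal J=\rho v . \tag{23}
$$

In particular $\omega=\mathrm{Im}(\bar a\dot a)$ is constant.

The bound $m|\mathcal J|\le|\Phi||\Pi\Phi|$ and (23) show that $v\Phi$ is square integrable. Hence $\Phi'$ and $D'_j\Phi'$ are square integrable in the comoving frame.

Put $\eta_\pm=D'_\pm\phi'_\pm$. Because $\mathcal E'=0$, these satisfy $L'_\mp\eta_\pm=0$. The condition $\mathcal J=\rho v$ becomes

$$
\overline{\phi'_+}\,\eta_+=\bar\eta_-\,\phi'_-\equiv\mu . \tag{24}
$$

We now show by a virial type argument that $\eta_\pm=0$. Ordinary derivatives refer from here on to $(\tau,w)$. If $L'_+\xi=0$ and $L'_-\zeta=0$, then

$$
2im\,\partial_\tau(\bar\xi\zeta)=\partial_j\big(\overline{D'_j\xi}\,\zeta-\bar\xi\,D'_j\zeta\big)+2e\beta\,\bar\xi\zeta .
$$

Apply this to $(\xi,\zeta)=(\phi'_+,\eta_+)$ and to $(\eta_-,\phi'_-)$. By (24) the product $\bar\xi\zeta$ equals $\mu$ in both cases. Subtracting the two equations gives

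$$
\partial_jT_j=\Delta\mu,\qquad T_j=\overline{D'_j\phi'_+}\,\eta_++\bar\eta_-D'_j\phi'_- .
$$

The functions $T_j$ and $\mu$ are integrable, so their Fourier transforms are continuous and satisfy $ik_j\hat T_j=-|k|^2\hat\mu$. Dividing by $|k|$ and letting $k\to0$ along each axis gives $\int T_1=\int T_2=0$. But

$$
T_1-iT_2=|\eta_+|^2+|\eta_-|^2 .
$$

Therefore $\eta_\pm=0$: **both supercharges (21) annihilate the solution.**

The Pauli equation now reduces to $D'_\tau\Phi'=0$, so everything is independent of $\tau$ in the gauge $A'_\tau=0$. Choose the remaining gauge freedom so that $e(A'_1+iA'_2)=i\partial_+h$, where $h$ is real and $\Delta h=e\beta$. Then $\eta_\pm=0$ means

$$
\phi'_+=f_+(w)e^{-h},\qquad \phi'_-=\overline{f_-(w)}\,e^{h},
$$

with $f_\pm$ entire. The product $\phi'_+\overline{\phi'_-}=f_+f_-$ is entire and integrable, so it vanishes. **Only one chirality is present.**

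Let $\epsilon=\pm1$ be that chirality, and put $f=f_\epsilon$ and $u=-\epsilon h$. By (19) the first equation of (22) becomes

$$
\Delta u=\lambda\varrho-2m\Omega,\qquad \varrho=|f|^2e^{2u},\qquad \lambda=\frac{\epsilon e^2}\kappa,\qquad \Omega=\epsilon\omega . \tag{25}
$$

Conversely, take a solution of (25) and affine functions $a\neq0$ and $b$ with $\mathrm{Im}(\bar a\dot a)=\omega$. Transforming back by sect. 3.2 gives a solution of the LLE with $\mathcal J=\rho v$ and $\mathcal E=ivB$. It satisfies (22), and its density is

$$
\rho(t,z)=\frac1{|a|^2}\,\varrho\Big(\frac{z-b}a\Big). \tag{26}
$$

### 4.3 Static and rotating vortices

Let $\langle u\rangle$ be the mean of $u$ over the circle $|w|=r$. By (25),

$$
r\,\partial_r\langle u\rangle=\frac\lambda{2\pi}\int_{|w|<r}\varrho\,d^2w-m\Omega r^2 .
$$

If $\Omega<0$, or if $\Omega=0$ and $\lambda>0$, this is positive for large $r$. The mean of $\ln|f|$ never decreases. Jensen's inequality then bounds $\langle\varrho\rangle$ from below by a positive constant for large $r$, which contradicts integrability. Two cases remain.

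If $\Omega=0$ and $\lambda<0$, then (25) is the Liouville equation of the static vortices [5, 14]. The phase of $a$ is constant, and the change of frame is a Schrödinger transformation.

If $\Omega>0$, then $a$ has no real zero, so the solution exists for all times. The density (26) rotates, and it spreads as $|t|\to\infty$. In Appendix C we construct such solutions of finite energy for every polynomial $f\neq0$ and every norm $\mathcal N=\int\varrho>0$ with $\lambda\mathcal N>-2\pi$.

**Result 3.** *A finite energy solution of the coupled LL and CS equations is supersymmetric if and only if it has definite chirality and arises from (25) with affine $a$ and $b$. It is then invariant under $N=2$ SUSY. It is either a Schrödinger transform of a static vortex, with chirality $-\mathrm{sgn}\,\kappa$, or a rotating vortex with $\Omega>0$. Rotating vortices exist for both chiralities at either sign of $\kappa$.*

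Equation (25) with $\Omega>0$ is known from self-dual vortices in a trap or in a uniform magnetic field [15], and its solvability has been studied in [16]. What Result 3 adds is that SUSY of the gauge field alone forces self-duality, so there are no other supersymmetric solutions.

## 5 Conclusions

The planar LL operator is conjugate to an off-diagonal matrix built from the Pauli operator. This removes the weakly vanishing terms from the $N=2$ algebra of [2] and reduces the search for supercharges to the Lorentz equation (17). The supersymmetric fields are those with uniform $B$ and those that are static and purely magnetic in a translating, rotating and dilating frame. Their SUSY is always $N=2$. With CS dynamics and finite energy the frame must move freely, and the matter field must be chiral and self-dual in it.

We have treated smooth Abelian fields on flat space. Higher order fermionic symmetries that are not supercharges have been classified only for the fields of Appendix B, and the example of sect. 3.4 shows that others exist. In the CS case we have classified supersymmetric solutions. We do not claim a nonlinear SUSY acting on all solutions, such as that of the different model [17].

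## Appendix A. Degenerate times and the remaining supercharges

**Continuation in time.** Let $\alpha(t)\not\equiv0$ be smooth. Suppose that the field is linear whenever $\alpha\neq0$. Suppose also that, on any interval where the field is linear, $\alpha$ solves a homogeneous linear differential equation with smooth coefficients and leading coefficient one. Then the field is linear on $I$.

To see this, take a maximal interval of linearity containing a point where $\alpha\ne0$. It is closed in $I$. If it had an endpoint in $I$, the differential equation would allow at most a zero of finite order there. Then $\alpha\neq0$ just beyond the endpoint, contradicting maximality.

This applies to $\alpha=a_2$. In a linear field, let $a_{11}$ be the coefficient of $z$ in $a_1$ and $a_{02}$ that of $z^2$ in $a_0$. Equations (10)–(12) give

$$
im\dot a_2=-eBa_2-a_{11},\qquad im\dot a_{11}=2me\mathcal E_1a_2-2a_{02},\qquad im\dot a_{02}=eBa_{02}+me\mathcal E_1a_{11}.
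$$

Eliminating $a_{11}$ and $a_{02}$ leaves a third order equation for $a_2$ of the required kind.

**Supercharges containing $D_-$.** Insert (7) into (5). The second order terms give

$$
\partial_-a=0,\qquad \partial_+\tilde a=0,\qquad \partial_+a+\partial_-\tilde a=0 .
$$

Since $a\tilde a=0$, at each time one of these two analytic functions vanishes identically, and the other is then constant. So both depend on $t$ only. Using

$$
L_-D_--D_-L_+=-4eBD_--2e\,\partial_-B-2me\bar{\mathcal E},
$$

the remaining terms give

$$
\partial_-c=-2im\dot a,\qquad \partial_+c=4eB\tilde a-2im\dot{\tilde a},
$$

$$
L_0c-2eBc=2me(a\mathcal E+\tilde a\bar{\mathcal E})+2e\tilde a\,\partial_-B .
$$

On the open set of times where $\tilde a\neq0$ we have $a=0$. The first two equations show there that $B$ is uniform and that $c$ is affine in $\bar z$. The third then shows that the field is linear.

In any linear field $c$ is affine in $z$ and $\bar z$, and the coefficient $c_2$ of $\bar z$ satisfies

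$$
c_2=2eB\tilde a-im\dot{\tilde a},\qquad im\dot c_2=eBc_2+me\bar{\mathcal E}_1\tilde a .
$$

This is a second order equation for $\tilde a$. By continuation, $\tilde a\not\equiv0$ implies that the field is linear on $I$.

**Zeros of $a$.** Let $(a,\gamma)$ solve (15) with $a\not\equiv0$. Applying $\partial_+$ and $\partial_-$ to (15) gives

$$
a\,\partial_+\mathcal E=i(\dot az+\gamma)\partial_+B,\qquad 2m\ddot a=e\big[a\,\partial_-\mathcal E-2i\dot aB-i(\dot az+\gamma)\partial_-B\big].
$$

As $B$ is real, $|\partial_-B|=|\partial_+B|$. Evaluating at $z=0$ therefore gives $|\ddot a|\le C(|a|+|\dot a|)$ on compact time intervals. By Gronwall's inequality all zeros of $a$ are simple.

Suppose $a$ has a zero. Then every maximal interval on which $a\ne0$ ends at some simple zero $t_0$. On that interval (20) holds, and $b=a\int\gamma a^{-2}dt$ stays bounded as $t\to t_0$. For fixed $w$,

$$
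|\nabla\beta(w)|=|a|^3\,|\nabla B(t,aw+b)|\longrightarrow0\qquad(t\to t_0).
$$

So $\beta$ is constant and the field is linear on the interval. The zeros are isolated, so by continuity the field is linear on $I$.

## Appendix B. Symmetries of all orders

Assume that no nonzero differential operator with polynomial coefficients annihilates $\beta$. This holds, for example, for a doubly periodic $\beta$ whose Fourier spectrum lies on no algebraic curve, such as $\exp(\cos x^1+\cos x^2)$. Indeed, monomials are linearly independent over periodic functions, so it suffices to consider operators with constant coefficients. The symbol of such an operator would have to vanish on the spectrum.

By (18) we may take the field to be static and purely magnetic. Let $Y=\sum Y_{kj}D_-^kD_+^j$ have order at most $n$, and put

$$
\mathcal W=L_{\epsilon'}Y-YL_\epsilon,\qquad s=(\epsilon-\epsilon')/2,\qquad \epsilon,\epsilon'=\pm1 .
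$$

Denote by $Y_l$ and $\mathcal W_l$ the parts of degree $l$, written as polynomials in commuting variables $p_\pm$. Reordering $D_+$ and $D_-$ lowers the degree by two, so

$$
\mathcal W_{n+1}=VY_n,\qquad \mathcal W_n=VY_{n-1}+L_0Y_n+2e\beta\,(\mathsf N-s)Y_n ,
$$

where $V=p_+\partial_-+p_-\partial_+$ and $\mathsf N=p_+\partial_{p_+}-p_-\partial_{p_-}$.

We claim that **if $\mathcal W_{n+1}$ is independent of position and $\mathcal W_n=0$, then $(\mathsf N-s)Y_n=0$.** The first derivatives of $Y_n$ are Killing tensors of the plane, so $Y_n$ is polynomial in position. The map

$$
\sum f_{kj}\,p_-^kp_+^j\longmapsto\sum(-\partial_-)^k\partial_+^jf_{kj}
$$

annihilates the range of $V$. Applied to $\mathcal W_n=0$ at fixed time, it shows that $P\beta$ is a polynomial. Here $P$ is an operator with polynomial coefficients, which is nonzero unless $(\mathsf N-s)Y_n=0$. Further differentiation removes the polynomial, so the assumption on $\beta$ proves the claim.

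Now let $Y$ be an entry of a symmetry, of order exactly $n$, so that $\mathcal W=0$. The claim and $VY_n=0$ give

$$
Y_n=\alpha(t)\,p_-^kp_+^j,\qquad j-k=s,\quad j+k=n .
$$

The corresponding entry $Y^{(0)}$ of $\Pi^n$ is an intertwiner. It equals $D_-^kD_+^j$ up to terms of order at most $n-2$. The operator $\tilde Y=Y-\alpha Y^{(0)}$ has order at most $n-1$, and $\tilde{\mathcal W}=-2im\dot\alpha Y^{(0)}$.

The claim applies to $\tilde Y$ and gives $(\mathsf N-s)\tilde Y_{n-1}=0$. Since $n-1$ and $s$ have opposite parity, $\tilde Y_{n-1}=0$. Then $\tilde{\mathcal W}_n=0$, so $\dot\alpha=0$. (For $n=0$ this is immediate.) Thus $\tilde Y$ is an intertwiner of lower order. By induction every symmetry is a polynomial in $\Pi$ and $\sigma^3$ with constant coefficients.

## Appendix C. Existence of the rotating vortices

We use a standard fixed point argument for mean field equations, and do not claim that the bound on $\mathcal N$ is optimal. Fix $\Omega>0$, a polynomial $f\neq0$, and $\mathcal N>0$ with $\nu=\lambda\mathcal N/\pi>-2$. Let $dP$ be the probability measure proportional to $|f|^2e^{-m\Omega|w|^2}d^2w$. For a probability density $r$ with respect to $dP$ define

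$$
k(w,y)=\frac{|w-y|}{1+|y|},\qquad G[r](w)=\nu\int\ln k(w,y)\,r(y)\,dP(y),\qquad \mathcal Tr=\frac{e^{G[r]}}{\int e^{G[r]}dP}.
$$

Choose $p>1$ with $p\nu>-2$. The inequalities

$$
k\le1+|w|,\qquad k^{-1}\le1+\frac{1+|w|}{|w-y|} \tag{27}
$$

show that $\int k^{p\nu}dP(w)$ and $\int|\ln k|\,dP(w)$ are bounded uniformly in $y$. Jensen's inequality then gives, uniformly in $r$,

$$
\int e^{pG}dP\le\iint k^{p\nu}\,r(y)\,dP(y)\,dP(w)\le C,\qquad \int e^GdP\ge\exp\int G\,dP\ge C^{-1}.
$$

So $\mathcal T$ maps the probability densities in a sufficiently large closed ball of $L^p(dP)$ into themselves. This set is convex, weakly compact and weakly metrizable.

If $r_n\to r$ weakly, then $G[r_n]\to G[r]$ pointwise, because $\ln k(w,\cdot)$ lies in every $L^{p'}(dP)$ with $p'<\infty$. Together with the $L^p$ bound this gives $\mathcal Tr_n\to\mathcal Tr$ weakly. The Schauder-Tychonoff theorem provides a fixed point $r$.

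Define $\varrho\,d^2w=\mathcal Nr\,dP$. Then $\Delta G=2\lambda\varrho$, and

$$
u=-\tfrac12m\Omega|w|^2+\tfrac12G+\text{const}
$$

solves (25) for the appropriate constant. Hölder's inequality and (27) give $|G|\le C\ln(2+|w|)$. Hence $\varrho$ is bounded by a polynomial times a Gaussian, $\nabla G$ is bounded, and $u$ is smooth by elliptic regularity. It follows that $\Phi'$, $w\Phi'$ and $D'_j\Phi'$ are square integrable, so the solution has finite energy at all times.
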